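\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{rem}[para]{\bf Remark}
\theoremstyle{definition}
\newtheorem{dfn}[para]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\makeatletter
\let\c@equation\c@para
\makeatother
\renewcommand{\theequation}{\thepara}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\vep}{\varepsilon}
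\newcommand{\Pf}{{\it Proof. }}

\begin{document}

\title[Rank rigidity for the division rings of $\SL(n,\Z)$]{Rank rigidity for the division rings of $\SL(n,\Z)$ via $p$-adic differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Linnell's ring of fractions $\cD(\Lambda)$ of the group algebra of a subgroup $\Lambda$ of $\SL_m(\C)$. For finitely generated $\Lambda$ it embeds into matrices over a skew field of overconvergent $p$-adic differential operators in $m-1$ variables. An estimate for Heisenberg groups in this skew field shows that, for $n>m\ge 2$, every representation of $\SL_n(\Z)$ by matrices over $\cD(\Lambda)$ spans a finite-dimensional algebra. Hence $\cD(\SL_n(\Z))$ embeds into a matrix ring over $\cD(\SL_m(\Z))$ exactly when $n \le m$, and these rings are pairwise non-isomorphic. For $m=2$ we also prove that, after passing to a subgroup of finite index, centralizers of non-central elements of $\cD(\Lambda)$ are commutative.
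\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Lambda$ be a discrete group and $\cU(\Lambda)$ the algebra of operators affiliated to its von Neumann algebra. The division closure $\cD(\Lambda)$ of $\C[\Lambda]$ in $\cU(\Lambda)$, introduced by P. Linnell \cite{Linnell}, serves as a ring of fractions of the group algebra. It is a skew field when $\Lambda$ is a principal congruence subgroup of odd prime level in $\SL_n(\Z)$, cf. \cite{FL}, \cite{JZ}. The {\it isomorphism question} for such rings asks how much of the group they remember. Farkas, Schofield, Snider and Stafford \cite{FSSS} showed that they determine finitely generated torsion-free nilpotent groups. For $\SL_n(\Z)$ the first thing to decide is whether $\cD(\SL_n(\Z))$ remembers $n$. This is the counterpart for $\cD$ of the well-known problem, going back to A. Connes, of distinguishing the von Neumann algebras of these groups, cf. \cite{Connes}, \cite{Ioana}. The familiar tools do not apply when $n \ge 3$: the rings have no finite-dimensional representations, the groups have exponential growth, their $\ell^2$-Betti numbers vanish, and no subgroup of finite index is orderable \cite{Witte}.

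We show that $n$ is remembered, and that it already obstructs embeddings. {\it Let $2 \le m<n$, let $\Gamma \subset \SL_n(\Z)$ have finite index, and let $\Lambda$ be any subgroup of $\SL_m(\C)$. Then the image of every homomorphism $\Gamma \to \GL_N(\cD(\Lambda))$ spans a finite-dimensional algebra. In particular, $\Z[\Gamma]$ is not isomorphic to a subring of any matrix ring over $\cD(\Lambda)$.} The bound on $m$ is optimal. No condition is placed on the size of $\Lambda$, which may have infinite cohomological dimension. We know of no earlier result separating the rings $\cD(\SL_n(\Z))$, $n \ge 3$, from each other.

Section \ref{fields} constructs a skew field $\cE$ of $p$-adic Laurent series in $d$ coordinates and their Euler operators, together with an overconvergent subfield $\cE^\dagger$. In section \ref{embedding} we take $d=m-1$ and let a congruence subgroup $G$ of $\SL_m$ act on a chart of $\bbP^d$ by differential operators of infinite order. This embeds first the Iwasawa algebra of $G$, and then $\cD(\Lambda)$, into matrices over $\cE^\dagger$. The gain is that the number of variables drops from $\dim G$ to $2d$, which is what makes the final bound sharp.

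The technical core is section \ref{heisenberg}. There we prove that the centre of a Heisenberg group of dimension $2d+1$ in $\GL_N(\cE^\dagger)$ consists of algebraic elements. The argument follows the pattern of transcendence proofs. Linear algebra and overconvergence produce a very small element of the group algebra, and the commutation relations show that no element is that small. Section \ref{rigidity} deduces the main result, using the Heisenberg subgroups of dimension $2n-3$ in $\SL_n(\Z)$.

We note that the technique of placing congruence subgroups inside $p$-adically complete rings of differential operators on flag varieties is due to K. Ardakov and S. Wadsley \cite{AW1} and to Patel, Schmidt and Strauch \cite{PSS}, cf. also \cite{HPSS}. Faithfulness theorems of the type of \ref{faithful} go back to \cite{AW2}. We need only one chart, and give direct proofs. The comparison of $\cD(\Lambda)$ with the Iwasawa algebra is the method of D. Farkas and P. Linnell \cite{FL}. The threshold $d = n-1$ is familiar from three other settings. A. Joseph \cite{Joseph} obtained it, by means of a Heisenberg subalgebra, for realizations of $\mathfrak{sl}_n$ in Weyl algebras. It is the lower bound of \cite{AW1} for the dimension of infinite-dimensional modules over the rational Iwasawa algebra of $\SL_n(\Z_p)$. And S. Cantat and J. Xie \cite{CX} found it for birational actions of $\SL_n(\Z)$. In our situation the homomorphism is not assumed to be continuous in any sense, and no Lie algebra is available.

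In section \ref{centralizers} we look more closely at the case $m=2$. We show that a finitely generated subgroup of $\SL_2(\C)$ has a subgroup $\Lambda_1$ of finite index such that non-central elements of $\cD(\Lambda_1)$ have commutative centralizers. For free groups this is a theorem of P. M. Cohn \cite{Cohn78}.

Our results concern the rings $\cD(\Lambda)$ only. They do not decide the problem on von Neumann algebras mentioned above.

{\it Notation.} $p$ is an odd prime and $K=\C_p$, with $|p|=1/p$. We put $\omega=p^{-1/(p-1)}$, so that $p\omega>1$ and $|j!| \ge \omega^{j-1}$ for $j \ge 1$. The letters $L \subset E$ denote finite extensions of $\Q_p$ in $K$, with rings of integers $\cO_L \subset \cO_E$. We use multi-index notation, and $|\mu| = \sum_i |\mu_i|$ for a vector $\mu$ of integers. The norm of a matrix is the maximum of the norms of its entries.

\section{The skew fields $\cE$ and $\cE^\dagger$}\label{fields}

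\subsection{Laurent series in $x$ and $\theta$}

\begin{para} {\it The algebras $\cE(\rho)$.} Fix $d \ge 1$. Let $\rho=(r,s)$, where $r$ and $s$ are $d$-tuples of positive real numbers and all $s_i>1$. Put $\vep=\max_i s_i^{-1}<1$. Let $F$ be the commutative Banach algebra of series $f=\sum_{b \in \Z^d} c_b\theta^b$ over $K$ with $|c_b|s^b \to 0$, normed by $|f| = \max |c_b|s^b$. For $a \in \Z^d$ we have $(\theta+a)^b=\theta^b\prod_i(1+a_i/\theta_i)^{b_i}$ and $|a_i/\theta_i| \le \vep$. Therefore $\Z^d$ acts on $F$ by the isometries $f(\theta) \mapsto f(\theta+a)$, and $|f(\theta+a)-f(\theta)| \le \vep |f|$.

Let $\cE(\rho)$ be the completed skew group algebra for this action. Its elements are the series $\sum_{a \in \Z^d} x^af_a$ with $f_a \in F$ and $|f_a|r^a \to 0$, and the product is given by
$$f(\theta)\,x^a=x^af(\theta+a) \;.$$
One should think of $\theta_i$ as $x_i\,\partial/\partial x_i$. For $\mu=(a,b) \in \Z^{2d}$ put $e_\mu=x^a\theta^b$. Then $\cE(\rho)$ consists of the series $P=\sum_\mu c_\mu e_\mu$ with $|c_\mu|\rho^\mu \to 0$. It is a Banach algebra for $|P|_\rho=\max |c_\mu|\rho^\mu$, and
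\begin{equation}\label{almost_comm}
|e_\mu e_{\mu'}-e_{\mu+\mu'}|_\rho \le \vep\rho^{\mu+\mu'} \;.
\end{equation}
The expansions of $e_\mu e_{\mu'}$ and of $e_\mu^{-1}=\theta^{-b}x^{-a}$ have integer coefficients which do not depend on $\rho$. So the product of two series does not depend on the radius at which it is computed.
\end{para}

\begin{para} {\it The choice of $\rho$.} From now on we fix $\rho$ such that
\begin{equation}\label{radii}
r_i<1<s_i \quad\mbox{and}\quad s_i/r_i<p\omega \qquad (1 \le i \le d) \;,
\end{equation}
and such that the $2d+1$ numbers $\log p$, $\log r_i$, $\log s_i$ are linearly independent over $\Q$. This is possible because $p\omega>1$. We write $\cE=\cE(\rho)$ and $|P|=|P|_\rho$. As $|K^\times|=p^\Q$, every non-zero $P \in \cE$ has exactly one term $c_\mu e_\mu$ of maximal norm. We call it the {\it dominant term} and put $v(P)=\mu$.
\end{para}

\subsection{Overconvergent series}

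Choose $\tau_0>1$ such that the $2^{2d}$ radii $\rho'=(\rho_i\tau_0^{\pm1})_i$ all satisfy \ref{radii}. For $1<\tau \le \tau_0$ let $\cE_\tau$ be the space of series with $|c_\mu|\rho^\mu\tau^{|\mu|} \to 0$, and put
$$\|P\|_\tau=\max_\mu |c_\mu|\rho^\mu\tau^{|\mu|} \;.$$
This is the maximum of $|P|_{\rho'}$ over the radii $\rho'=(\rho_i\tau^{\pm1})_i$. Hence $\cE_\tau$ is a Banach algebra. Put $\cE^\dagger=\bigcup_\tau \cE_\tau$, and let $\cE^\dagger_E$ be the subring of series with coefficients in $E$. Directly from the definitions,
\begin{equation}\label{schwarz}
|P| \le \tau^{-\ell}\|P\|_\tau \qquad \mbox{if $P \in \cE_\tau$ and $c_\mu=0$ for all $|\mu| \le \ell$} \;.
\end{equation}

\begin{lemma}\label{skew} (i) The norm of $\cE$ is multiplicative, and $v(PP')=v(P)+v(P')$.

(ii) The rings $\cE$, $\cE^\dagger$ and $\cE^\dagger_E$ are skew fields.
\end{lemma}

\Pf (i) Apply \ref{almost_comm} to the dominant terms.

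(ii) Let $ce_\mu$ be the dominant term of $P$. Then $P=ce_\mu(1-R)$ with $|R|<1$, and the geometric series inverts $1-R$ in $\cE$. If $P$ lies in $\cE^\dagger$ (resp. $\cE^\dagger_E$), then so does $R$. In that case $\|R\|_\tau \to |R|$ as $\tau \to 1$, so the geometric series converges in some $\cE_\tau$. \qed

\section{Linear groups as groups of differential operators}\label{embedding}

Throughout this section $m \ge 2$ and $d=m-1$.

\subsection{The operators $\delta_g$}

\begin{para}\label{action} {\it The action on functions.} Let $\cE^+ \subset \cE$ be the closed subring of series in which only non-negative powers of the $\theta_i$ occur. It acts continuously on the space of Laurent series in $x$ which converge at radius $r$, by
$$\big(x^af(\theta)\big) \cdot x^c=f(c)\,x^{a+c} \;.$$
An element $P=\sum x^af_a$ of $\cE^+$ is determined by its effect on the $x^c$ with $c \in \N^d$. Indeed, if $P$ kills all of them, then each $f_a$ vanishes on $\N^d$. As $f_a$ is a power series converging on the closed unit polydisc, it is zero by Strassman's theorem, applied to one variable at a time.
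\end{para}

\begin{para} {\it Congruence subgroups.} For $\nu \ge 1$ put
$$G_\nu=\{g \in \SL_m(\cO_L) \mid g \equiv 1 \bmod p^\nu\} \;, \qquad G=G_1 \;.$$
The group $G$ is a uniform pro-$p$ group, and in particular torsion-free. It acts from the right on the chart $x=[1:x_1:\cdots:x_d]$ of $\bbP^d$. For $g \in G_\nu$ the $i$-th coordinate $(xg)_i$ of $xg$ lies in $x_i+p^\nu\cO_L\langle x \rangle$. Put $u_i=((xg)_i-x_i)/x_i$ and
\begin{equation}\label{delta}
\delta_g=\sum_{j \in \N^d} u^j\binom{\theta_1}{j_1}\cdots\binom{\theta_d}{j_d} \;.
\end{equation}
\end{para}

\begin{lemma}\label{delta_lemma} (i) The series \ref{delta} converges in $\cE_{\tau_0}$, and $\|\delta_g-1\|_{\tau_0} \le p^{1-\nu}$ for $g \in G_\nu$.

(ii) One has $\delta_g \cdot f=f(xg)$ for every power series $f$ converging at radius $r$.

(iii) One has $\delta_g\delta_{g'}=\delta_{gg'}$.
\end{lemma}

\Pf (i) At any radius $(r,s)$ satisfying \ref{radii} we have $|u_i| \le p^{-\nu}/r_i$ and $|\binom{\theta_i}{j}| \le (s_i/\omega)^j$. The term of index $j$ therefore has norm at most $\prod_i(p^{1-\nu}q_i)^{j_i}$, where $q_i=s_i/(r_ip\omega)<1$.

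(ii) For $c \in \N^d$ the binomial theorem gives $\delta_g \cdot x^c=x^c(1+u)^c=(xg)^c$. The general case follows by continuity.

(iii) By (ii), both sides send $x^c$ to $(xgg')^c$. Now use \ref{action}. \qed

\subsection{The Iwasawa algebra}

By \ref{delta_lemma}, the map $g \mapsto \delta_g$ defines a homomorphism from $\cO_E[G]$ to the unit ball of $\cE_{\tau_0}$. It sends the kernel of $\cO_E[G] \to (\cO_E/p^\nu)[G/G_{\nu+1}]$ to elements of norm at most $p^{-\nu}$. So it extends to a homomorphism
$$\Phi: \cO_E[[G]] \longrightarrow \cE^\dagger_E \;.$$

\begin{prop}\label{faithful} The homomorphism $\Phi$ is injective.
\end{prop}

\Pf Choose $y \in K^d$ with $|y_i| \le r_i$ and with coordinates algebraically independent over $L$. If $g \in G$ fixes the point $y$, then the row vector $(1,y)$ is an eigenvector of $g$, for an eigenvalue $\lambda \in \Qpbar$. The entries of $(1,y)$ are linearly independent over $\Qpbar$, so $g=\lambda$. This is a root of unity, hence $g=1$. The map $g \mapsto yg$ is thus injective.

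It follows that the functions $g \mapsto f(yg)$, for $f \in K[x]$, form a unital subalgebra of $C(G,K)$ which separates points. Such a subalgebra is dense, by Kaplansky's non-archimedean Stone--Weierstrass theorem \cite{Kaplansky}. View $\xi \in \cO_E[[G]]$ as a bounded measure on $G$. By \ref{delta_lemma} (ii),
$$\big(\Phi(\xi) \cdot f\big)(y)=\int_G f(yg)\,d\xi(g) \;.$$
If $\Phi(\xi)=0$, then $\xi$ vanishes on a dense subspace, and $\xi=0$. \qed

The ring $\cO_E[[G]]$ is a noetherian domain \cite{Lazard}. We denote its skew field of fractions by $Q_E$. By \ref{skew} and \ref{faithful}, $\Phi$ extends to embeddings $Q_E \hookrightarrow \cE^\dagger_E$, and these are compatible with enlarging $E$.

\subsection{The rings $\cD(\Lambda)$}

\begin{para}\label{recall} {\it Recollections.} A subring is {\it division closed} if it contains the inverse of each of its elements which is a unit in the ambient ring. By definition, $\cD(\Lambda)$ is the smallest division closed subring of $\cU(\Lambda)$ containing $\C[\Lambda]$. The ring $\cU(\Lambda)$ is von Neumann regular, cf. \cite[ch. 8]{LueckBook}, so its non-zero-divisors are units. Consequently $\cU(\Lambda')$ is division closed in $\cU(\Lambda)$ for every subgroup $\Lambda'$, and $\cD(\Lambda)$ is the union of the $\cD(\Lambda')$ with $\Lambda' \subset \Lambda$ finitely generated. We write $\rk_\Lambda$ for the von Neumann rank of matrices. The following four results will be used.

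(a) If $\Lambda$ is torsion-free and $\rk_\Lambda$ takes integer values on matrices over $\C[\Lambda]$, then $\cD(\Lambda)$ is a skew field \cite{Linnell}, \cite[10.39]{LueckBook}. In this case $\rk_\Lambda$ is the rank over $\cD(\Lambda)$, as one sees by Gaussian elimination.

(b) Let $(\Lambda_\nu)$ be a decreasing sequence of normal subgroups of finite index in a finitely generated group $\Lambda$, with trivial intersection. For a matrix $A$ over $\C[\Lambda]$, the rank of $A$ on $\C[\Lambda/\Lambda_\nu]$, divided by $[\Lambda:\Lambda_\nu]$, tends to $\rk_\Lambda(A)$. This is L\"uck's approximation theorem \cite{Lueck}, extended to complex coefficients in \cite{JZ}.

(c) If $M$ is a finitely generated $\Z_p[[G]]$-module, then $\dim(\Q_p \otimes M_{G_\nu})/[G:G_\nu]$ tends to the rank of $M$. This is due to M. Harris \cite{Harris}, cf. \cite[sec. 2]{BLLS}.

(d) Let two skew fields each be generated by a homomorphic image of a ring $R$. If the same square matrices over $R$ become invertible over both, then they are isomorphic over $R$, cf. \cite[ch. 4]{CohnBook}.
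\end{para}

\begin{thm}\label{embed} Let $\Lambda$ be a finitely generated subgroup of $\SL_m(\C)$ or of $\PGL_m(\C)$. There are an odd prime $p$, a field isomorphism $\iota:\C \to \Qpbar$, and a subgroup $\Lambda_1 \subset \Lambda$ of finite index $N_0$ with the following properties.

(i) $\cD(\Lambda_1)$ is a skew field, and it has an $\iota$-linear embedding into $\bigcup_E \cE^\dagger_E$.

(ii) $\cD(\Lambda)$ has a $\C$-linear embedding into $M_{N_0}(\cD(\Lambda_1))$.
\end{thm}

\Pf (i) Suppose first that $\Lambda \subset \SL_m(\C)$. The matrix entries of $\Lambda$ generate a finitely generated ring $R$. By Noether normalization, there is an integer $t>0$ such that $R[1/t]$ is integral over a polynomial subring $\Z[1/t][z_1,\ldots,z_l]$. Choose an odd prime $p \nmid t$, send the $z_i$ to algebraically independent elements of $\Z_p$, and extend this map to an isomorphism $\iota$. Then $\iota(\Lambda) \subset \SL_m(\cO_L)$ for some $L$. Put $\Lambda_\nu=\Lambda \cap \iota^{-1}(G_\nu)$. If $\Lambda \subset \PGL_m(\C)$, we apply this to the preimage of $\Lambda$ in $\SL_m(\C)$. The resulting $\Lambda_1$ is torsion-free, so it maps isomorphically onto a subgroup of finite index in $\Lambda$.

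Let $A$ be a matrix over $\C[\Lambda_1]$. After scaling, $\iota(A)$ has entries in $\cO_E[G]$ for some $E$. As a $\Lambda_1$-set, $G/G_\nu$ is a disjoint union of copies of $\Lambda_1/\Lambda_\nu$. So the normalized rank of $A$ on $\C[\Lambda_1/\Lambda_\nu]$ equals that of $\iota(A)$ on $E[G/G_\nu]$. The first tends to $\rk_{\Lambda_1}(A)$, by \ref{recall} (b). The second tends to the rank of $\iota(A)$ over $Q_E$. This follows from \ref{recall} (c), applied to the cokernel of $\iota(A)$ over $\cO_E[[G]]$, because restriction of scalars to $\Z_p[[G]]$ multiplies ranks by $[E:\Q_p]$.

Thus $\rk_{\Lambda_1}(A)$ is an integer, and $\cD(\Lambda_1)$ is a skew field by \ref{recall} (a). By \ref{recall} (d) it is isomorphic to the skew field generated by $\iota(\C[\Lambda_1])$ in $\bigcup_E Q_E$. We compose this isomorphism with $\Phi$.

(ii) A system of coset representatives identifies $\ell^2(\Lambda)$ with $\ell^2(\Lambda_1)^{N_0}$. This gives an inclusion $\cU(\Lambda) \subset M_{N_0}(\cU(\Lambda_1))$ which takes $\C[\Lambda]$ into $M_{N_0}(\C[\Lambda_1])$. The subring $M_{N_0}(\cD(\Lambda_1))$ is simple artinian, hence division closed. Its intersection with $\cU(\Lambda)$ therefore contains $\cD(\Lambda)$. \qed

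\section{Heisenberg groups in $\GL_N(\cE^\dagger)$}\label{heisenberg}

In this section $d \ge 1$ is again arbitrary.

\subsection{The statement and a first reduction}

\begin{dfn} A {\it Heisenberg system of rank $k$} in a group is a family of elements $X_1,\ldots,X_k,Y_1,\ldots,Y_k,Z$ such that $Y_iX_i=ZX_iY_i$ for all $i$, while all other pairs of members of the family commute.
\end{dfn}

\begin{thm}\label{heis} For every Heisenberg system of rank $k \ge d$ in $\GL_N(\cE^\dagger)$, the matrix $Z$ is algebraic over $K$.
\end{thm}

The proof occupies the rest of this section. We may assume that $k=d$, and we suppose that $Z$ is not algebraic.

\begin{para}\label{reduction} {\it Removing the torsion.} Regard $V=(\cE^\dagger)^N$ as a right vector space over $\cE^\dagger$. The vectors which are killed by some non-zero element of $K[Z]$ form a subspace $V_0$, and $V_0$ is stable under the $X_i^{\pm1}$ and $Y_i^{\pm1}$. Being finite-dimensional, $V_0$ is killed by a single non-zero polynomial in $Z$. Hence $V_0 \ne V$. Every non-zero polynomial in $Z$ is injective on $V/V_0$, and so bijective. Replacing $V$ by $V/V_0$, we may assume that $M_N(\cE^\dagger)$ contains the rational function field $K(Z)$.

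We fix $\tau$ and $C \ge 1$ such that all $X_i^{\pm1}$, $Y_i^{\pm1}$, $Z^{\pm1}$ lie in $M_N(\cE_\tau)$ and have $\|\cdot\|_\tau \le C$. They then also have $|\cdot| \le C$.
\end{para}

\subsection{Estimates for the central element}

The closure of $K(Z)$ in $M_N(\cE)$ is a non-zero commutative Banach algebra. It therefore carries a multiplicative seminorm $|\cdot|_* \le |\cdot|$, cf. \cite[1.2.1]{Berkovich}. On the field $K(Z)$ this is an absolute value extending that of $K$. For a polynomial $f$ over $K$, let $H(f)$ be the maximum of the absolute values of its coefficients.

\begin{lemma}\label{central} (i) For integers $h \ge 1$ and $-h^2 \le j \le h^2$ one has $|Z^j| \le C^{5h}$. In particular $|Z|_*=1$.

(ii) There is $\kappa_1 \in (0,1]$ with $|f(Z)|_* \ge \kappa_1^{\deg f}H(f)$ for all non-zero polynomials $f$.

(iii) There is $\kappa_2 \in (0,1]$ with $\prod_{j=1}^h|Z^j-1|_* \ge \kappa_2^h$ for all $h \ge 0$.
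\end{lemma}

\Pf (i) Write $\pm j=ah+b$ with $0 \le a \le h$ and $0 \le b<h$. Then
$$Z^{\pm j}=Y_1^aX_1^hY_1^{-a}X_1^{-h}Z^b \;.$$
This word and its inverse have length at most $5h$. Taking $j=\pm h^2$ and letting $h \to \infty$ gives $|Z^{\pm1}|_* \le 1$.

(ii) Put $\kappa_1=\inf_{c \in K}|Z-c|_* \le 1$. If $|Z-c_i|_* \to 0$, then $(c_i)$ is a Cauchy sequence, and its limit $c \in K$ satisfies $|Z-c|_*=0$. This is impossible, so $\kappa_1>0$. Since $|Z|_*=1$, we get $|Z-c|_* \ge \kappa_1\max(1,|c|)$ for all $c \in K$. Now factor $f$ into linear factors and use that $H$ is multiplicative.

(iii) The integers $j$ with $|Z^j-1|_*<\omega$ form a subgroup $j_0\Z$, with $j_0 \ge 0$. If $j_0=0$ we can take $\kappa_2=\omega$. Otherwise put $w=|Z^{j_0}-1|_*$, so that $0<w<\omega$. The binomial expansion gives $|Z^{j_0l}-1|_*=|l|\,w$ for $l \ge 1$, where $|l|$ is the $p$-adic absolute value. The factors with $j_0 \mid j$ thus contribute at least $|h!|\,w^h \ge (\omega w)^h$. The others contribute at least $\omega^h$. We take $\kappa_2=\omega^2w$. \qed

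\subsection{A lower bound and an upper bound}

For $h \ge 1$ we consider matrices of the form
\begin{equation}\label{aux}
P=\sum_{\alpha,\beta \in \{0,\ldots,h\}^d} f_{\alpha\beta}(Z)X^\alpha Y^\beta \;, \qquad \deg f_{\alpha\beta} \le h \;, \qquad \max_{\alpha,\beta}H(f_{\alpha\beta})=1 \;.
\end{equation}

\begin{prop}\label{lower} There is $\kappa>0$, independent of $h$, such that $|P| \ge \kappa^h$ for all $P$ as in \ref{aux}.
\end{prop}

\Pf Define operators on $M_N(\cE)$ by $A_i(R)=Y_iRY_i^{-1}$ and $B_i(R)=X_i^{-1}RX_i$. They have norm at most $C^2$ and commute with multiplication by $Z$. The operator $A_i$ multiplies $f(Z)X^\alpha Y^\beta$ by $Z^{\alpha_i}$, and $B_i$ multiplies it by $Z^{\beta_i}$. Fix $(\alpha,\beta)$ with $H(f_{\alpha\beta})=1$, and put
$$\Pi=\prod_{i=1}^d\Big(\prod_{j \ne \alpha_i}(A_i-Z^j)\prod_{j \ne \beta_i}(B_i-Z^j)\Big) \;,$$
where $j$ runs through $\{0,\ldots,h\}$. Then $\Pi$ kills every summand of $P$ except the chosen one, and
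$$\Pi(P)=\Delta\, f_{\alpha\beta}(Z)X^\alpha Y^\beta \;, \qquad \Delta=\prod_{i=1}^d\Big(\prod_{j \ne \alpha_i}(Z^{\alpha_i}-Z^j)\prod_{j \ne \beta_i}(Z^{\beta_i}-Z^j)\Big) \;.$$

When multiplied out, $\prod_{j \ne \alpha_i}(A_i-Z^j)$ is a sum of terms $\pm Z^lA_i^e$ with $0 \le l \le h^2$ and $0 \le e \le h$. By \ref{central} (i) and the ultrametric inequality, its norm is at most $C^{7h}$. The same holds for the factors involving $B_i$. Hence $\Pi$ has norm at most $C^{14dh}$. As $|(X^\alpha Y^\beta)^{-1}| \le C^{2dh}$, we obtain
$$|\Delta\, f_{\alpha\beta}(Z)|_* \le |\Delta\, f_{\alpha\beta}(Z)| \le C^{16dh}|P| \;.$$

On the other hand, $|Z|_*=1$ and \ref{central} (iii) give
$$\prod_{j \ne \alpha_i}|Z^{\alpha_i}-Z^j|_*=\prod_{l=1}^{\alpha_i}|Z^l-1|_*\prod_{l=1}^{h-\alpha_i}|Z^l-1|_* \ge \kappa_2^h \;,$$
and likewise for $\beta_i$. Together with \ref{central} (ii) this shows that $|\Delta\, f_{\alpha\beta}(Z)|_* \ge (\kappa_1\kappa_2^{2d})^h$. So $\kappa=\kappa_1\kappa_2^{2d}C^{-16d}$ has the required property. \qed

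\begin{prop}\label{upper} Put $\ell=\lfloor h^{1+1/(4d)} \rfloor$. For all large $h$ there is $P$ as in \ref{aux} with $|P| \le C^{(2d+1)h}\tau^{-\ell}$.
\end{prop}

\Pf The polynomials $f_{\alpha\beta}$ have $(h+1)^{2d+1}$ coefficients in all. We ask that, in each entry of $P$, the coefficient of $e_\mu$ vanish whenever $|\mu| \le \ell$. These are at most $N^2(2\ell+1)^{2d}=O(h^{2d+1/2})$ homogeneous linear conditions over $K$. For large $h$ they have a non-zero solution, which we scale so that $\max H(f_{\alpha\beta})=1$. Then $P$ is a combination, with coefficients of absolute value at most $1$, of words of length at most $(2d+1)h$. Hence $\|P\|_\tau \le C^{(2d+1)h}$, and \ref{schwarz} gives the assertion. \qed

Since $\ell/h \to \infty$, the bounds \ref{lower} and \ref{upper} are incompatible for large $h$. This proves \ref{heis}. \qed

\section{Representations of $\SL_n(\Z)$ over $\cD(\Lambda)$}\label{rigidity}

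\subsection{Main result: finite-dimensionality below the critical rank}

\begin{prop}\label{over_E} Let $\Gamma \subset \SL_n(\Z)$ be a subgroup of finite index, and suppose that $1 \le d \le n-2$. Then the image of every homomorphism $\pi:\Gamma \to \GL_N(\cE^\dagger_E)$ spans a finite-dimensional $E$-algebra.
\end{prop}

\Pf The induced representation of $\SL_n(\Z)$ is again given by matrices over $\cE_E^\dagger$, and for $g \in \Gamma$ it has $\pi(g)$ as a diagonal block. So we may assume that $\Gamma=\SL_n(\Z)$.

For $i \ne j$ let $t_{ij}$ be the elementary matrix with entry $1$ in position $(i,j)$. The elements
$$X_l=t_{lj} \;, \quad Y_l=t_{il} \quad (l \ne i,j) \;, \qquad Z=t_{ij}$$
form a Heisenberg system of rank $n-2 \ge d$. By \ref{heis}, the powers of $\pi(t_{ij})$ satisfy a linear relation over $K$. Such a relation is a non-zero solution of a system of linear equations with coefficients in $E$. Hence there is also a relation over $E$. As $\pi(t_{ij})$ is invertible, the $\pi(t_{ij})^a$ with $a \in \Z$ span a finite-dimensional $E$-vector space $W_{ij}$, which contains $1$.

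By the theorem of Carter and Keller \cite{CK}, which holds for $n \ge 3$, there is a number $b$ such that every element of $\SL_n(\Z)$ is a product of at most $b$ powers of the $t_{ij}$. So $\pi(\Gamma)$ lies in the finite-dimensional space $(\sum_{i \ne j}W_{ij})^b$. \qed

\begin{thm}\label{main} Let $2 \le m<n$, let $\Gamma \subset \SL_n(\Z)$ be a subgroup of finite index, and let $\Lambda$ be any subgroup of $\SL_m(\C)$ or of $\PGL_m(\C)$. Let $N \ge 1$.

(i) The image of every homomorphism $\pi:\Gamma \to \GL_N(\cD(\Lambda))$ spans a finite-dimensional $\C$-algebra.

(ii) There is no injective ring homomorphism $\Z[\Gamma] \to M_N(\cD(\Lambda))$, whether or not it is required to preserve the unit.

(iii) Both assertions also hold with $\cD(\Lambda)$ replaced by the skew field $Q_E$ attached to $G \subset \SL_m(\cO_L)$, and $\C$ by $E$. Here $p$ is any odd prime, and $L \subset E$ are arbitrary.
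\end{thm}

\Pf (i) Since $\Gamma$ is finitely generated, we may assume that $\Lambda$ is finitely generated, cf. \ref{recall}. By \ref{embed} there is an $\iota$-linear embedding of $M_N(\cD(\Lambda))$ into matrices over $\bigcup_E\cE^\dagger_E$, with $d=m-1 \le n-2$. The image of $\Gamma$ has entries in a single $\cE^\dagger_E$. By \ref{over_E} its span over $E$, and hence over $\Qpbar$, is finite-dimensional. Now transport this back along $\iota$.

(ii) Given a ring homomorphism $\phi$, the map $g \mapsto \phi(g)+1-\phi(1)$ is a homomorphism from $\Gamma$ to $\GL_N(\cD(\Lambda))$. Multiplying by $\phi(1)$ and using (i), we see that the image of $\phi$ lies in a finite-dimensional $\C$-algebra. It therefore satisfies a standard polynomial identity. But $\Gamma$ contains a non-abelian free group, so $\Z[\Gamma]$ contains a free algebra and satisfies no such identity.

(iii) Use the embedding $Q_E \hookrightarrow \cE^\dagger_E$ in place of \ref{embed}. \qed

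\subsection{The isomorphism question}

\begin{cor}\label{noniso} Let $n,n' \ge 2$. Let $\Gamma \subset \SL_n(\C)$ and $\Gamma' \subset \SL_{n'}(\C)$ be subgroups which contain a subgroup of finite index in $\SL_n(\Z)$ and in $\SL_{n'}(\Z)$, respectively.

(i) If $\cD(\Gamma)$ is isomorphic to a subring of a matrix ring over $\cD(\Gamma')$, then $n \le n'$.

(ii) If $\cD(\Gamma)$ and $\cD(\Gamma')$ are Morita equivalent, then $n=n'$.

(iii) The rings $\cD(\SL_n(\Z))$, $n \ge 2$, are pairwise non-isomorphic, and $\cD(\SL_n(\Z))$ embeds into a matrix ring over $\cD(\SL_{n'}(\Z))$ if and only if $n \le n'$.
\end{cor}

\Pf (i) This is \ref{main} (ii), because $\Z[\Gamma] \subset \cD(\Gamma)$.

(ii) Each of two Morita equivalent rings is a corner of a matrix ring over the other. Apply (i) twice.

(iii) For $n \le n'$ the inclusion of groups induces an inclusion of rings, cf. \ref{recall}. The rest follows from (i) and (ii). \qed

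\begin{rem} The corollary applies to the groups $\SL_n(R)$ for all subrings $R \subset \C$, and to their subgroups of finite index. Its proof shows how $n$ can be read off. Let $H_k$ be the integral Heisenberg group of dimension $2k+1$. For $n \ge 3$, the number $n-2$ is the largest $k$ for which $\C[H_k]$ is isomorphic to a $\C$-subalgebra of $\cD(\Gamma)$. Indeed, $k=n-2$ occurs by the proof of \ref{over_E}, and larger $k$ are excluded by \ref{embed} and \ref{heis}. This also gives lower bounds for $m$ when $\SL_n(\Z)$ is replaced by other lattices containing Heisenberg groups, but we do not claim that they are sharp. Cocompact lattices are not covered by the method.
\end{rem}

\section{Centralizers in the case $m=2$}\label{centralizers}

In this section $d=1$. The argument is an analytic version of the classical one for ordinary differential operators, cf. \cite{Amitsur}.

\subsection{Centralizers in $\cE$}

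\begin{lemma}\label{centre} The centre of $\cE$ is $K$.
\end{lemma}

\Pf We have $[\theta,x^af]=ax^af$, so a central element is a series $f(\theta)$. It commutes with $x^{p^l}$, which means that $f(\theta+p^l)=f(\theta)$. Dividing the difference by $p^l$ and letting $l \to \infty$ gives $f'=0$. \qed

\begin{prop}\label{comm} The centralizer $D$ of an element $y \in \cE \setminus K$ is commutative.
\end{prop}

\Pf The ring $D$ is a closed skew subfield containing $K$. The subgroup $M=v(D^\times)$ of $\Z^2$ is non-zero, since $y$ minus its constant term lies in $D$. Let $\mu_1,\ldots,\mu_t$, with $t \in \{1,2\}$, be a basis of $M$. Choose $b_i \in D$ with dominant term $e_{\mu_i}$, and a system $S \ni 0$ of representatives for $\Z^2/M$. For $\mu=\sum_i l_i\mu_i+\lambda$ with $\lambda \in S$, put
$$w_\mu=b_1^{l_1}\cdots b_t^{l_t}\,e_\lambda \;.$$

Choose $\gamma$ with $\vep \le \gamma<1$ such that $|b_i-e_{\mu_i}| \le \gamma\rho^{\mu_i}$ for all $i$. By \ref{skew}, the set $U=\{u \mid |u-1| \le \gamma\}$ is a normal subgroup of $\cE^\times$. By \ref{almost_comm}, the map $\mu \mapsto e_\mu U$ is a homomorphism. Hence $w_\mu \in e_\mu U$ for all $\mu$. The linear map $\sum c_\mu e_\mu \mapsto \sum c_\mu w_\mu$ thus differs from the identity by an operator of norm at most $\gamma$. So it is bijective and preserves $v$.

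Expand an element of $D$ in the $w_\mu$, and subtract the terms with $\mu \in M$, which lie in $D$. If the remainder were non-zero, it would be an element of $D$ with $v \notin M$. Therefore $D$ is the closed span of the $w_\mu$ with $\mu \in M$. For $t=1$ these are the powers of $b_1$, and we are done.

Suppose that $t=2$. Then $S$ is finite and $\cE=\sum_{\lambda \in S}De_\lambda$. The left $D$-linear maps $\cE \to \cE$ thus form a finite-dimensional right vector space over $\cE$. It contains the left multiplications by the powers of $y$. So there are $c_i \in \cE$, not all zero, with $\sum_i y^iPc_i=0$ for all $P \in \cE$. By \ref{centre} the algebra $\cE \otimes_K \cE^{\rm op}$ is simple, and hence acts faithfully on $\cE$. It follows that $\sum_i y^i \otimes c_i=0$. Then $y$ is algebraic over $K$, so $y \in K$, a contradiction. \qed

\subsection{Subgroups of $\SL_2(\C)$}

\begin{thm}\label{CT} (i) Every finitely generated subgroup of $\SL_2(\C)$ or of $\PGL_2(\C)$ has a subgroup $\Lambda_1$ of finite index such that the centralizer of each non-central element of $\cD(\Lambda_1)$ is commutative.

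(ii) The same property holds for the skew field $Q_E$ attached to $G \subset \SL_2(\cO_L)$, for every odd $p$ and all $L \subset E$.
\end{thm}

\Pf By \ref{embed} (i) and \ref{faithful}, both skew fields embed into $\cE$ with $d=1$. A non-central element is not sent into $K$, and we apply \ref{comm}. \qed

\begin{rem} For bi-orderable groups, centralizers can be studied by means of Malcev--Neumann series. Theorem \ref{CT} also covers groups such as $\SL_2(\Z[\sqrt2])$, in which no subgroup of finite index is even left-orderable \cite{LM}.
\end{rem}

\end{document}
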